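\documentclass[a4paper, 10pt]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{hyperref}
\title[Ideals of Koszul Lie Algebras]
{Ideals of Koszul Lie Algebras and the Additivity of Regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{Primary: 17B56; Secondary: 16S37, 17B70, 55P62.}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}
\newtheorem{exa}[equation]{Example}
\newtheorem{setup}[equation]{Setup}
\numberwithin{equation}{section}

\newcommand{\opn}{\operatorname}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\q}{\mathfrak{q}}
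\newcommand{\rr}{\mathfrak{r}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\CC}{\mathrm{C}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\ot}{\otimes}
\newcommand{\reg}{\opn{reg}}
\newcommand{\cd}{\opn{cd}}

\begin{document}

\begin{abstract}
Let $L$ be a Koszul Lie algebra over a field. We prove that every graded ideal
of $L$ of type FP is Koszul, and so is its quotient. It follows that every
solvable ideal of $L$ is central, lies in degree $1$, and is a direct factor.
This settles the problem, left open by Blumer, of the degrees in which a Koszul
Lie algebra can have central elements. The proof shows, for any positively
graded Lie algebra, that regularity is additive in an extension whose kernel is
of type FP. In characteristic $0$ we also prove that the closed ideals of type FP
of the completion of $L$ are automatically homogeneous. As an application,
in a fibration of finite complexes with nilpotent monodromy, the property of
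being formal with Koszul cohomology passes from the total space to the base and
the fiber.
\end{abstract}

\maketitle
\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

Let $\K$ be a field. By a {\em graded Lie algebra} we mean a Lie $\K$-algebra
$L = \bigoplus_{n \geq 1} L_n$ with $[L_m, L_n] \subset L_{m+n}$ and
$\dim L_n < \infty$. There is no sign rule attached to this grading, and we
refer to it as the {\em weight}. The cohomology of $L$ with trivial coefficients
is bigraded, $\HH(L) = \bigoplus \HH^{i,j}(L)$, where $i$ is the cohomological
degree and $j \geq i$ is the weight. The {\em regularity} of $L$ is
\[ \reg L := \sup \, \{ j - i \mid \HH^{i,j}(L) \neq 0 \}
\in \N \cup \{ \infty \} . \]
The Lie algebra $L$ is {\em Koszul} if $\reg L = 0$, that is, if its enveloping
algebra is a Koszul algebra. It is {\em of type FP} if $\dim \HH(L) < \infty$.
Koszul Lie algebras and finite dimensional graded Lie algebras are of type FP.
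The graded Lie algebras of pure braid groups, of orientable surface groups and of
right-angled Artin groups are all Koszul.

The completion $\widehat{L} := \prod_n L_n$ is a pronilpotent Lie algebra.
A pronilpotent Lie algebra $\g$ is said to be of type FP if its continuous
cohomology $\HH(\g)$ is finite dimensional. In this case $\cd \g$ denotes the
largest $i$ for which $\HH^i(\g) \neq 0$.

Our main theorem describes the ideals of type FP of a Koszul Lie algebra.

\begin{thm} \label{thm:A}
Let $L$ be a Koszul Lie algebra over a field $\K$.
\begin{enumerate}
\item Let $I \subset L$ be a graded ideal of type FP. Then $I$ and $L / I$ are
Koszul, the restriction $\HH(L) \to \HH(I)$ is surjective, and
$\HH(L) \cong \HH(L/I) \ot \HH(I)$ as $\HH(L/I)$-modules.

\item Every solvable ideal of $L$ is contained in the center $Z$, and
$Z \subset L_1$. There is a decomposition $L = Z \times L'$, in which $L'$ is
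Koszul and has no nonzero solvable ideals.

\item If $\opn{char} \K = 0$, then every closed ideal of type FP of
$\widehat{L}$ is the completion of a graded ideal of $L$.
\end{enumerate}
\end{thm}

It is proved in Section \ref{sec:koszul}, as Theorem \ref{thm:main}.
Part (2) gives $\dim \HH(L) \geq 2^{\dim Z}$, which is the Lie algebra form of
Halperin's toral rank conjecture \cite{Ha2} for this class.

Two general facts about extensions go into the proof. The first one needs no
grading.

\begin{thm} \label{thm:B}
Let $\g$ be a pronilpotent Lie algebra, and let $\h \subset \g$ be a closed
ideal of type FP. Then $\g$ is of type FP if and only if $\g / \h$ is.
When this holds, $\cd \g = \cd \h + \cd (\g / \h)$.
\end{thm}

This is Theorem \ref{thm:fp}. Its main content is that finiteness passes to the
quotient. The analogue for pro-$p$ groups and mod $p$ cohomology is false, as
$p \mathbb{Z}_p \subset \mathbb{Z}_p$ shows.

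\begin{thm} \label{thm:C}
Let $L$ be a graded Lie algebra, and let $I \subset L$ be a graded ideal of type
FP. Then
\[ \reg L = \reg I + \reg (L / I) . \]
If $L$ is of type FP, then every solvable graded ideal $R \subset L$ satisfies
\[ \sum\nolimits_{n} (n-1) \dim R_n \leq \reg L . \]
\end{thm}

These two assertions are Theorem \ref{thm:add} and Corollary \ref{cor:rad}.

Part (3) of Theorem \ref{thm:A} makes it possible to pass to topology, where
maps need not respect weights. We call a connected CW complex $X$ a
{\em formal Koszul space} if it is formal over $\Q$, and $\HH(X; \Q)$ is a
Koszul algebra generated by finitely many classes of degree $1$.

\begin{thm} \label{thm:D}
Let $F \to E \to B$ be a fibration of connected CW complexes. Assume that
$\HH(F; \Q)$ and $\HH(B; \Q)$ are finite dimensional, and that $\pi_1(B)$ acts
nilpotently on $\HH(F; \Q)$. If $E$ is a formal Koszul space, then so are $F$
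and $B$, and $\HH(E; \Q) \to \HH(F; \Q)$ is surjective.
\end{thm}

This is Theorem \ref{thm:fib}.

We turn to earlier work. Graded Lie algebras of type FP, and Koszul Lie algebras
among them, were studied by T. Weigel \cite{We}. For Koszul algebras in general
see \cite{PP}. The closest predecessor of this paper is the work of S. Blumer
\cite[Section 3]{Bl}. He proved that nilpotent Koszul Lie algebras are abelian,
and that the center of a Koszul Lie algebra is confined to small odd weights
\cite[Proposition 3.2 and Theorem 3.6]{Bl}. He also observed that $\HH(L)$
surjects onto the cohomology of the center whenever the center lies in weight
$1$ \cite[Remark 3.5]{Bl}. His results leave open whether central elements of
weight $3, 5, \ldots$ can occur. By Theorem \ref{thm:A}(2) they cannot.

The converse of Theorem \ref{thm:A}(1) is known: an extension of a Koszul Lie
algebra by a Koszul ideal is Koszul \cite[Proposition 3.1]{MM}.
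That finite cohomological dimension bounds the {\em dimension} of solvable ideals
goes back to \cite{FHJLT}. Theorem \ref{thm:C} bounds their {\em weights}.
The formula for $\cd$ in Theorem \ref{thm:B} is modeled on Fel'dman's theorem
for groups \cite{Fe}, where the finiteness of the cohomological dimension of the
quotient is a hypothesis.

The relation between Koszul cohomology and formal aspherical spaces is due to
S. Papadima and S. Yuzvinsky \cite{PY}. For fibrations over the circle, Papadima
and A. Suciu \cite{PS} showed that $1$-formality of the total space excludes
nontrivial unipotent Jordan blocks in the monodromy on the first homology of the
fiber. Theorem \ref{thm:D} has a stronger hypothesis on the total space, but it
allows a general base and covers all degrees.

Two of our arguments are adapted from commutative algebra. The proof of Theorem
\ref{thm:B} uses tensor nilpotence, in the way that M. Hopkins \cite{Ho} and
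A. Neeman \cite{Ne} use it to compare perfect complexes. The proof of Theorem
\ref{thm:C} uses the socle argument behind the Auslander--Buchsbaum formula;
compare the amplitude inequalities for DG modules in \cite{Jo}. Both arguments
are given here in full.

\section{Pronilpotent Lie Algebras}
\label{sec:pronil}

This section fixes notation. We work over a field $\K$, and $\ot$ stands for
$\ot_{\K}$. From now on ``degree'' always means cohomological degree, and it
alone governs signs.

A {\em pronilpotent Lie algebra} $\g$ is an inverse limit of finite dimensional
nilpotent Lie algebras, with the limit topology. Its continuous dual is denoted
by $\g^{\vee}$. The Chevalley--Eilenberg complex
$\CC(\g) := \Lambda(\g^{\vee})$ is a commutative DG algebra, with $\g^{\vee}$ in
degree $1$, and $\HH(\g)$ is its cohomology. A closed ideal $\h \subset \g$ and
the quotient $\q := \g / \h$ are again pronilpotent, and the sequence
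\begin{equation} \label{eqn:dual}
0 \to \q^{\vee} \to \g^{\vee} \to \h^{\vee} \to 0
\end{equation}
is exact. Finite dimensional subspaces of $\g$ are closed. If $\g$ is finite
dimensional, then it is unimodular, and hence $\cd \g = \dim \g$.

Let $L$ be a graded Lie algebra. The continuous dual of $\widehat{L}$ is
$\bigoplus_n L_n^{\vee}$, and we write $\CC(L) := \CC(\widehat{L})$ and
$\HH(L) := \HH(\widehat{L})$. We give $L_n^{\vee}$ the weight $n$. The
differential preserves weights, and $\HH^{i,j}(L)$ is dual to
$\opn{Tor}_{i,j}^{\mathrm{U}(L)}(\K, \K)$. By looking at the minimal graded
resolution, we see that $L$ is of type FP exactly when $\K$ has a finite
resolution by finitely generated free $\mathrm{U}(L)$-modules.

\begin{dfn}
An element of degree $i$ and weight $j$ has {\em excess} $j - i$. We denote by
$\CC(L)_e$ the subspace of $\CC(L)$ spanned by the elements of excess $e$.
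\end{dfn}

The excess is additive under multiplication, the differential lowers it by $1$,
and $\CC(L)_e = 0$ for $e < 0$. The number $\reg L$ is the supremum of the
excesses that occur in $\HH(L)$.

\begin{lem} \label{lem:excess}
Let $L$ be a graded Lie algebra.
\begin{enumerate}
\item Each $\CC(L)_e$ is finite dimensional. Hence $L$ is of type FP if and only
if $\reg L < \infty$.
\item If $\dim L < \infty$, then $\reg L = \sum_n (n-1) \dim L_n$.
\item If $L$ is Koszul, then $[L, L] = \bigoplus_{n \geq 2} L_n$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The space $L_n^{\vee}$ has excess $n - 1$. So $\CC(L)_e$ lies in the exterior
algebra of the finite dimensional space $\bigoplus_{n \leq e+1} L_n^{\vee}$.

\medskip \noindent
(2) The sum is the largest excess in $\CC(L)$, and it is attained by the top
exterior power. This line is a full weight component of the complex, so it
survives in cohomology.

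\medskip \noindent
(3) The space $\HH^1(L)$ is the graded dual of $L / [L, L]$, and it has weight
$1$.
\end{proof}

\section{Finite Cell Modules}
\label{sec:cell}

The following notation is used in this section and the next.

\begin{setup} \label{setup:ext}
$\g$ is a pronilpotent Lie algebra, $\h \subset \g$ is a closed ideal of type FP,
and $\q := \g / \h$. We write $C := \CC(\q)$, and $C^+$ is the ideal of elements
of positive degree in $C$.
\end{setup}

By the {\em graded case} we mean that $\g$ and $\h$ are the completions of a
graded Lie algebra and of a graded ideal in it.

\begin{dfn}
A {\em finite cell module} is a DG $C$-module $P$ that has a finite homogeneous
$C$-basis $e_1, \ldots, e_m$ with $\d(e_a) \in \sum_{b < a} C e_b$ for all $a$.
\end{dfn}

Shifts of finite cell modules are finite cell modules. So are tensor products
over $C$, with the lexicographically ordered basis. If $P$ is a finite cell
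module and $N$ is any DG $C$-module, then $N \ot_C P$ has a finite filtration by
subcomplexes whose subquotients are shifts of $N$. This gives:

\begin{lem} \label{lem:cell}
Let $P$ be a finite cell module and $N$ a DG $C$-module. If $\HH(N)$ is finite
dimensional \textup{(}resp.\ zero\textup{)}, then so is $\HH(N \ot_C P)$.
\end{lem}

The next proposition is a cochain level form of the Hochschild--Serre spectral
sequence \cite{HS}. The construction is the usual one for minimal models.

\begin{prop} \label{prop:model}
Assume Setup \textup{\ref{setup:ext}}. There is a surjective quasi-isomorphism
of DG $C$-modules $\CC(\g) \to M$, and a homogeneous $C$-basis
$v_1, \ldots, v_m$ of $M$, with these properties\textup{:}
\begin{enumerate}
\item The $v_a$ are the images of cochains whose restrictions to $\h$ are
cocycles representing a basis of $\HH(\h)$. The element $v_1$ is the image of
$1$, and the degrees of the $v_a$ are nondecreasing.
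\item $\d(v_a) \in \sum_{b < a} C^+ v_b$ for all $a$.
\item If all $\d(v_a)$ vanish, then $\HH(\g) \to \HH(\h)$ is surjective.
\end{enumerate}
In the graded case all of this can be chosen homogeneous for the weight.
\end{prop}

\begin{proof}
Step 1. Choose a decomposition of graded vector spaces
\[ \CC(\h) = V \oplus W \oplus \d(W) , \]
in which $V \cong \HH(\h)$ consists of cocycles and $\d$ is injective on $W$.
Lift $V$ and $W$ to graded subspaces $\tilde{V}$ and $\tilde{W}$ of $\CC(\g)$.
By (\ref{eqn:dual}) the graded $C$-module $\CC(\g)$ is free, and
$\CC(\g) / C^+ \CC(\g) = \CC(\h)$. Since $C^0 = \K$ and all degrees are
nonnegative, the graded Nakayama lemma gives
\begin{equation} \label{eqn:basis}
\CC(\g) = C \ot \bigl( \tilde{V} \oplus \tilde{W} \oplus \d(\tilde{W}) \bigr) .
\end{equation}
The DG submodule $N := C \ot (\tilde{W} \oplus \d(\tilde{W}))$ is the tensor
product of $C$ with an acyclic complex of vector spaces, so it is acyclic.
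Define $M := \CC(\g) / N$. As a graded module $M = C \ot V$. Because $V$ consists
of cocycles of $\CC(\h)$, we have $\d(\tilde{V}) \subset C^+ \CC(\g)$, and
therefore $\d(V) \subset C^+ \ot V$ in $M$.

\medskip \noindent
Step 2. It remains to order a basis of $V$. For $v \in V^i$, the element $\d(v)$
is the sum of a term $\delta(v) \in \q^{\vee} \ot V^i$ and of terms in
$C^+ \ot V^{<i}$. Take $x \in \g$, and let $\tilde{v} \in \tilde{V}$ be the lift
of $v$. By Cartan's formula, the coadjoint action of $x$ on the class
$[v] \in \HH^i(\h)$ is represented by the restriction to $\h$ of the contraction
$\iota_x \d(\tilde{v})$. Expand $\d(\tilde{v})$ according to (\ref{eqn:basis}).
All the coefficients are in $C^+$, and only those of degree $1$ contribute to
this restriction. Hence its $V$-component is $\delta(v)$ evaluated at $x$. In
other words, $\delta$ describes the action of $\g$ on $\HH^i(\h)$.

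Any finite set of cochains of $\h$ comes from the image of $\h$ in some finite
dimensional nilpotent quotient of $\g$. Since $\HH^i(\h)$ is finite dimensional,
it follows that all sufficiently long products of elements of $\g$ act on it by
zero. So $V^i$ has a basis in which $\delta$ is strictly triangular. Listing
these bases in order of increasing $i$, we obtain (1) and (2).

\medskip \noindent
Step 3. If $\d(v_a) = 0$, then $v_a$ lifts to a cocycle $\tilde{v}_a + n$ with
$n \in N$, because $N$ is acyclic. The restriction of $n$ to $\h$ is a cocycle
in $W \oplus \d(W)$, and hence a coboundary. This proves (3).

In the graded case, take all subspaces and lifts to be homogeneous for the
weight, and order a homogeneous basis of each $V^i$ by increasing weight.
Then (2) holds, since $C^+$ has positive weights.
\end{proof}

\section{Quotients of Type FP}
\label{sec:fp}

Setup \ref{setup:ext} remains in force. The next lemma is where we use that $C$
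is an exterior algebra.

\begin{lem} \label{lem:nilp}
Let $P$ be a finite cell module, and let $\phi : P \to C$ be a homomorphism of
DG $C$-modules with image in $C^+$. If the cone of $\phi$ has finite dimensional
cohomology, then so does $C$.
\end{lem}

\begin{proof}
Let $P^{(n)}$ be the $n$-th tensor power of $P$ over $C$, with $P^{(0)} = C$.
Consider the homomorphisms
\[ \phi_n := \phi \ot 1 : P^{(n+1)} = P \ot_C P^{(n)} \to P^{(n)} . \]
The cone of $\phi_n$ is $\opn{cone}(\phi) \ot_C P^{(n)}$. By Lemma \ref{lem:cell}
it has finite dimensional cohomology, so the cokernel of $\HH(\phi_n)$ is finite
dimensional. The same is then true for the cokernel of $\HH(\psi_n)$, where
\[ \psi_n := \phi_0 \circ \cdots \circ \phi_{n-1} : P^{(n)} \to C . \]

Let $e_1, \ldots, e_m$ be a basis of $P$. There is a finite dimensional subspace
$S \subset \q^{\vee}$ such that all the elements $\phi(e_a)$ belong to
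$\Lambda^{\geq 1}(S)$. We have
\[ \psi_n(e_{a_1} \ot \cdots \ot e_{a_n}) = \pm \phi(e_{a_1}) \cdots
\phi(e_{a_n}) \in \Lambda^{\geq n}(S) . \]
Thus $\psi_n = 0$ for $n > \dim S$. For such $n$ the cokernel of $\HH(\psi_n)$
is all of $\HH(C)$.
\end{proof}

\begin{thm} \label{thm:fp}
Let $\g$ be a pronilpotent Lie algebra, let $\h \subset \g$ be a closed ideal of
type FP, and let $\q := \g / \h$. Then $\g$ is of type FP if and only if $\q$ is.
When this holds, $\cd \g = \cd \h + \cd \q$.
\end{thm}

\begin{proof}
Let $M$ be the finite cell module of Proposition \ref{prop:model}, so that
$\HH(M) \cong \HH(\g)$. If $\q$ is of type FP, then $\g$ is too, by Lemma
\ref{lem:cell} with $N = C$.

Conversely, assume that $\g$ is of type FP. The submodule $C v_1 \subset M$ is
isomorphic to $C$, and $P := (M / C v_1)[-1]$ is a finite cell module. As a
graded module $M = C \oplus P[1]$. So $M$ is the cone of a homomorphism
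$\phi : P \to C$. Up to sign, $\phi$ sends the basis element $v_a$, for
$a \geq 2$, to the coefficient of $v_1$ in $\d(v_a)$. This coefficient is in
$C^+$. By Lemma \ref{lem:nilp} the space $\HH(C) = \HH(\q)$ is finite
dimensional.

Now let $c := \cd \h + \cd \q$, and let $M' := \sum_{a < m} C v_a$. Both $M$ and
$M'$ are filtered by copies of $C$ whose generators have degrees at most
$\cd \h$. So their cohomologies vanish in degrees above $c$. The degree of $v_m$
is $\cd \h$, and we get an exact sequence
\[ \HH^c(M) \to \HH^{\cd \q}(C) \to \HH^{c+1}(M') = 0 . \]
Hence $\HH^c(M) \neq 0$, and $\cd \g = c$.
\end{proof}

\begin{cor} \label{cor:maxfin}
Let $\g$ be a pronilpotent Lie algebra of type FP. Then $\g$ has a finite
dimensional ideal $\rr$ such that $\g / \rr$ has no nonzero finite dimensional
ideals.
\end{cor}

\begin{proof}
By the theorem, every finite dimensional ideal $\rr$ has
$\dim \rr = \cd \rr \leq \cd \g$. Take one of maximal dimension.
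\end{proof}

\section{Regularity of Graded Lie Algebras}
\label{sec:reg}

Here we combine the results above with the grading by excess.

\begin{lem} \label{lem:socle}
Let $Q$ be a graded Lie algebra with $s := \reg Q < \infty$, and let
$C := \CC(Q)$. Define
\[ J := \d(C_{s+1}) \oplus \bigoplus\nolimits_{e > s} C_e . \]
\begin{enumerate}
\item $J$ is an acyclic DG ideal of $C$.
\item There is a nonzero bihomogeneous cocycle $x \in C / J$ of excess $s$ such
that $C^+ x = 0$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The subspace $J$ is a subcomplex, and it is acyclic because $C$ has no
cohomology in excess above $s$. The differential vanishes on $C_0$, so
$C_0 \cdot \d(C_{s+1}) \subset \d(C_{s+1})$. All the other homogeneous products
in $C \cdot J$ have excess above $s$. Thus $J$ is an ideal.

\medskip \noindent
(2) The excess $s$ part of $\HH(C)$ is a nonzero subspace of
$(C / J)_s = C_s / \d(C_{s+1})$. It is finite dimensional by Lemma
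\ref{lem:excess}(1). Let $x$ be a nonzero element of maximal weight in it.
Elements of positive excess annihilate $x$, since $C / J$ vanishes in excess
above $s$. If $c \in C_0$ is homogeneous of positive weight, then $c x$ is a
cocycle of excess $s$ whose weight is larger than that of $x$. So $c x = 0$.
\end{proof}

\begin{thm} \label{thm:add}
Let $L$ be a graded Lie algebra, let $I \subset L$ be a graded ideal of type FP,
and let $Q := L / I$. Then $\reg L = \reg I + \reg Q$.
\end{thm}

\begin{proof}
Write $r := \reg I$ and $s := \reg Q$. The number $r$ is finite. If $s = \infty$,
then $Q$ is not of type FP. By Theorem \ref{thm:fp} neither is $L$, and
$\reg L = \infty$ by Lemma \ref{lem:excess}(1).

Assume that $s < \infty$. Let $M = C \ot V$ be the module from the graded case of
Proposition \ref{prop:model}, where $C = \CC(Q)$ and $V \cong \HH(I)$.
Take $J$ and $x$ from Lemma \ref{lem:socle}. The subcomplex $J \ot_C M$ of $M$ is
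acyclic by Lemma \ref{lem:cell}. So $\HH(L)$ is the cohomology of
\[ \bar{M} := (C / J) \ot_C M = (C / J) \ot V . \]
This complex vanishes in excess above $r + s$, and therefore
$\reg L \leq r + s$.

Choose a basis element $v \in V$ of excess $r$. Then $x \ot v$ is a nonzero
element of $\bar{M}$ of excess $r + s$. It is a cocycle, because $\d(x) = 0$,
$\d(v) \in C^+ \ot V$ and $C^+ x = 0$. It is not a coboundary, because a
primitive would have excess $r + s + 1$. Hence $\reg L \geq r + s$.
\end{proof}

\begin{cor} \label{cor:rad}
Let $L$ be a graded Lie algebra of type FP, and let $R \subset L$ be a solvable
graded ideal. Then $R$ is finite dimensional, and
\[ \reg L = \reg (L / R) + \sum\nolimits_n (n-1) \dim R_n . \]
\end{cor}

\begin{proof}
Let $A \subset L$ be an abelian graded ideal. By the Poincar\'e--Birkhoff--Witt
theorem, a finite free resolution of $\K$ over $\mathrm{U}(L)$ is also a free
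resolution over $\mathrm{U}(A)$. So
$\Lambda^i(A) = \opn{Tor}_i^{\mathrm{U}(A)}(\K, \K)$ vanishes for large $i$, and
$A$ is finite dimensional. By Theorem \ref{thm:fp} the quotient $L / A$ is of
type FP.

Apply this to the last nonzero term of the derived series of $R$. Induction on
the derived length shows that $R$ is finite dimensional. The formula now follows
from Theorem \ref{thm:add} and Lemma \ref{lem:excess}(2).
\end{proof}

\begin{exa}
Theorem \ref{thm:add} fails for general ideals. Let $L$ be the free Lie algebra
on two generators of weight $1$, and let $I := \bigoplus_{n \geq 3} L_n$. Then
$\reg L = 0$, whereas the Heisenberg algebra $L / I$ has regularity $1$.
\end{exa}

\section{Ideals of Koszul Lie Algebras}
\label{sec:koszul}

One more lemma is needed, to deal with ideals that are not given as graded.
A closed subspace of $\widehat{L}$ is called {\em homogeneous} if it is the
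completion of a graded subspace of $L$.

\begin{lem} \label{lem:euler}
Assume $\opn{char} \K = 0$. Let $L$ be a graded Lie algebra, and let
$\h \subset \widehat{L}$ be a closed ideal with $\dim \HH^1(\h) < \infty$.
If $\widehat{L} / \h$ has no nonzero finite dimensional ideals, then $\h$ is
homogeneous.
\end{lem}

\begin{proof}
Let $\theta$ be the continuous derivation of $\widehat{L}$ that multiplies $L_n$
by $n$. Define $\tau : \h \to \widehat{L} / \h$ by $\tau(x) := \theta(x) + \h$.
For $y \in \widehat{L}$ and $x \in \h$ we have $[\theta(y), x] \in \h$, and hence
\[ \tau([y, x]) = [y, \tau(x)] . \]
So the image of $\tau$ is an ideal, and $\tau$ vanishes on the closure of
$[\h, \h]$. The codimension of this closure in $\h$ is $\dim \HH^1(\h)$.
Thus the image of $\tau$ is a finite dimensional ideal, and it must be zero.

We conclude that $\theta(\h) \subset \h$. The eigenvalues $1, 2, \ldots$ are
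distinct in $\K$, so the image of $\h$ in each quotient
$\widehat{L} / \prod_{n > k} L_n$ is a graded subspace. Being closed, $\h$ is the
inverse limit of these images.
\end{proof}

\begin{thm} \label{thm:main}
Let $L$ be a Koszul Lie algebra over a field $\K$.
\begin{enumerate}
\item Let $I \subset L$ be a graded ideal of type FP. Then $I$ and $L / I$ are
Koszul, the restriction $\HH(L) \to \HH(I)$ is surjective, and
$\HH(L) \cong \HH(L/I) \ot \HH(I)$ as $\HH(L/I)$-modules.

\item Every solvable ideal of $L$ is contained in the center $Z$, and
$Z \subset L_1$. There is a decomposition $L = Z \times L'$, in which $L'$ is
Koszul and has no nonzero solvable ideals.

\item If $\opn{char} \K = 0$, then every closed ideal of type FP of
$\widehat{L}$ is homogeneous.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Theorem \ref{thm:add} gives $\reg I + \reg (L / I) = 0$, so both summands are
zero. The basis elements $v_a$ in Proposition \ref{prop:model} then have excess
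$0$. The module $M$ vanishes in negative excess, and hence $\d(v_a) = 0$.
Therefore $\HH(L) \cong \HH(M) = \HH(L / I) \ot V$. The restriction is surjective
by Proposition \ref{prop:model}(3).

\medskip \noindent
(2) For a subspace $R \subset L$, let $R^{\mathrm{top}}$ be the span of the
components of highest weight of the nonzero elements of $R$. If $R$ is an ideal,
then $R^{\mathrm{top}}$ is a graded ideal, and
$[R^{\mathrm{top}}, R^{\mathrm{top}}] \subset [R, R]^{\mathrm{top}}$.
So if $R$ is solvable, then $R^{\mathrm{top}}$ is solvable too. Corollary
\ref{cor:rad} shows that $R^{\mathrm{top}} \subset L_1$, and thus
$R \subset L_1$. It follows that $[L, R] \subset L_1 \cap [L, L] = 0$, so $R$ is
central. Taking $R = Z$ we get $Z \subset L_1$.

Let $L'_1$ be a complement of $Z$ in $L_1$, and let
$L' := L'_1 \oplus \bigoplus_{n \geq 2} L_n$. Then $L = Z \times L'$, and
$L' \cong L / Z$ is Koszul by part (1). A solvable ideal of $L'$ is an ideal of
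$L$, so it is contained in $Z \cap L' = 0$.

\medskip \noindent
(3) Let $\h$ be such an ideal. By Theorem \ref{thm:fp} the quotient
$\widehat{L} / \h$ is of type FP. Let $\rr \subset \widehat{L} / \h$ be the
finite dimensional ideal from Corollary \ref{cor:maxfin}, and let $\h'$ be its
preimage in $\widehat{L}$. Theorem \ref{thm:fp}, applied to $\h \subset \h'$,
says that $\h'$ is of type FP. By Lemma \ref{lem:euler} we have
$\h' = \widehat{K}$ for a graded ideal $K \subset L$. Part (1) shows that $K$ is
Koszul.

Let $\h'' \subset \widehat{K}$ be the preimage of $[\rr, \rr]$. This is a closed
ideal, and it is of type FP by Theorem \ref{thm:fp}. According to Lemma
\ref{lem:excess}(3) it contains $\prod_{n \geq 2} K_n$, so it is homogeneous.
We may therefore apply part (1) to the corresponding graded ideal of $K$.
We find that $\HH(K)$ is a nonzero free module over the cohomology of
$\widehat{K} / \h'' = \rr / [\rr, \rr]$. In particular the composition
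\begin{equation} \label{eqn:cup}
\Lambda^2 \bigl( (\rr / [\rr, \rr])^{\vee} \bigr) \to \HH^2(\rr) \to \HH^2(K)
\end{equation}
is injective.

Suppose that $\rr$ is not abelian. Since $\rr$ is nilpotent, there is
$\lambda \in \rr^{\vee}$ that vanishes on $[\rr, [\rr, \rr]]$ but not on
$[\rr, \rr]$. Then $\d(\lambda)$ is a nonzero element of the source of
(\ref{eqn:cup}), and its class in $\HH^2(\rr)$ is zero. This is a contradiction.
So $[\rr, \rr] = 0$, and $\h = \h''$ is homogeneous.
\end{proof}

\begin{rem}
The inclusion $Z \subset L_1$ alone can be seen more quickly. Let $z \in L_n$ be
a nonzero central element with $n \geq 2$, and let $Q := L / \K z$. The map
$\HH^{i,j}(L) \to \HH^{i-1,j-n}(Q)$ in the Gysin sequence lowers the excess by
$n - 1$, so it is zero. Hence the Euler class in $\HH^2(Q)$ is a nonzerodivisor.
But it is nilpotent, as it is represented by an element of $\Lambda^2(Q^{\vee})$.

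The nilpotence is essential. The free Lie superalgebra over $\Q$ on one odd
generator $x$ has the Koszul enveloping algebra $\Q[x]$, and $[x, x]$ is a
nonzero central element of weight $2$.
\end{rem}

For a group $G$, let $G_n$ be the subgroup of elements that have a positive power
in the $n$-th term of the lower central series. The quotients $G_n / G_{n+1}$ are
torsion free abelian groups, and
$\opn{gr}_{\Q}(G) := \bigoplus_n (G_n / G_{n+1}) \ot_{\mathbb{Z}} \Q$
is the rational graded Lie algebra of $G$.

\begin{cor}
Let $G$ be a finitely generated group such that $\bigcap_n G_n = 1$ and
$\opn{gr}_{\Q}(G)$ is Koszul. Then every solvable normal subgroup $N \subset G$
is central, and it embeds in the free abelian group $G / G_2$.
\end{cor}

\begin{proof}
The groups $(N \cap G_n) / (N \cap G_{n+1})$ are torsion free, and they span a
solvable graded ideal of $\opn{gr}_{\Q}(G)$. By Theorem \ref{thm:main}(2) they
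are trivial for $n \geq 2$. Hence $N \cap G_2 \subset \bigcap_n G_n = 1$.
Finally $[G, N] \subset N \cap G_2$.
\end{proof}

\section{Fibrations of Formal Koszul Spaces}
\label{sec:fib}

In this section $\K = \Q$, and all cohomology of spaces is rational. We use the
following facts about Sullivan algebras. For (a)--(c) see \cite{Ha1} and
\cite{FHT}, and for (d) see \cite{PY}.

\begin{enumerate}
\item[(a)] The functor $\g \mapsto \CC(\g)$ is a duality between pronilpotent Lie
algebras and Sullivan algebras generated in degree $1$. A homomorphism
$\g \to \q$ is surjective if $\HH^1(\q) \to \HH^1(\g)$ is injective. In that case
$\CC(\g)$ is a relative Sullivan algebra over $\CC(\q)$.

\item[(b)] A minimal Sullivan algebra $A = \Lambda(W)$ has an {\em acyclic
closure} $T_A = A \ot \Lambda(U)$. This is a semifree resolution of the DG
$A$-module $\Q$, such that $U^n \cong W^{n+1}$ for all $n \geq 0$, and such that
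the differential of $\Q \ot_A T_A = \Lambda(U)$ is zero. Here $\Lambda$ denotes
the free graded commutative algebra.

\item[(c)] Let $F \to E \to B$ be a fibration of connected spaces, such that
$\HH(F)$ is finite dimensional and $\pi_1(B)$ acts nilpotently on it. Let
$A \to A'$ be a Sullivan representative of $E \to B$. If $A \to A''$ is a
relative Sullivan model of $A \to A'$, then $\Q \ot_A A''$ is a Sullivan model of
$F$, compatibly with the restriction from $E$. In particular
$\HH(F) \cong \HH(A' \ot_A T_A)$ when $A$ is minimal.

\item[(d)] A connected CW complex is a formal Koszul space if and only if its
minimal model is isomorphic to $\CC(L)$ for a Koszul Lie algebra $L$.
\end{enumerate}

\begin{lem} \label{lem:cover}
Let $A = \CC(\g)$ for a pronilpotent Lie algebra $\g$, and let $N$ be a DG
$A$-module with $\HH^i(N) = 0$ for $i > k$. Then $\HH^i(T_A \ot_A N) = 0$ for
$i > k$.
\end{lem}

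\begin{proof}
Here $\Lambda(U)$ is concentrated in degree $0$. So $T_A \ot_A N$ has an
exhaustive ascending filtration whose subquotients are direct sums of unshifted
copies of $N$.
\end{proof}

\begin{thm} \label{thm:fib}
Let $F \to E \to B$ be a fibration of connected CW complexes. Assume that
$\HH(F)$ and $\HH(B)$ are finite dimensional, and that $\pi_1(B)$ acts
nilpotently on $\HH(F)$. If $E$ is a formal Koszul space, then so are $F$ and
$B$, and $\HH(E) \to \HH(F)$ is surjective.
\end{thm}

\begin{proof}
Let $A = \Lambda(W)$ be the minimal model of $B$, and let $A' = \CC(L)$ be the
minimal model of $E$, with $L$ Koszul. Choose a Sullivan representative
$A \to A'$ of the projection.

\medskip \noindent
Step 1. We show that $W = W^1$. By (c) the DG $A'$-module $N := A' \ot_A T_A$ has
bounded cohomology. By Lemma \ref{lem:cover}, so does
\[ T_{A'} \ot_{A'} N = T_{A'} \ot_A T_A . \]
This complex is quasi-isomorphic to $\Q \ot_A T_A = \Lambda(U)$, whose
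differential is zero. Hence $U$ has no nonzero elements of positive even degree.
This means that $W^{\geq 2}$ is concentrated in even degrees.

By minimality, $A_1 := \Lambda(W^1)$ is a DG subalgebra of $A$, and $A$ is
semifree over it. Apply Lemma \ref{lem:cover} to the DG $A_1$-module $A$. It
shows that $\Q \ot_{A_1} A = \Lambda(W^{\geq 2})$ has bounded cohomology. But
this is a polynomial algebra concentrated in even degrees, so its differential
is zero. Therefore $W^{\geq 2} = 0$.

\medskip \noindent
Step 2. By (a) we have $A = \CC(\q)$ for a pronilpotent Lie algebra $\q$, and
$A \to A'$ is dual to a homomorphism $\widehat{L} \to \q$. The map
$\HH^1(B) \to \HH^1(E)$ is injective because $F$ is connected. So
$\widehat{L} \to \q$ is surjective. Let $\h$ be its kernel. By (a) and (c), the
algebra $\Q \ot_A A' = \CC(\h)$ is a model of $F$. In particular $\h$ is of type
FP.

Theorem \ref{thm:main}(3) says that $\h = \widehat{I}$ for a graded ideal
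$I \subset L$. Thus $\CC(I)$ and $\CC(L / I)$ are the minimal models of $F$ and
$B$. By Theorem \ref{thm:main}(1) the Lie algebras $I$ and $L / I$ are Koszul,
and $\HH(L) \to \HH(I)$ is surjective. Now use (d).
\end{proof}

\begin{rem}
The surjectivity in Theorem \ref{thm:fib} implies that $\pi_1(B)$ acts trivially
on $\HH(F)$, and that $\HH(E) \cong \HH(B) \ot \HH(F)$ as $\HH(B)$-modules.
The hypothesis on $\HH(B)$ was used only in Step 1. It cannot be dropped, as is
shown by the universal circle bundle over $\mathbb{CP}^{\infty}$.
\end{rem}

\end{document}
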